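\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,enumerate}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}

\title{On N\'eron models of hyperbolic polycurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the residue characteristics $p$ in which hyperbolic polycurves have N\'eron models. Suppose that the fibers from the second stage on have genus at most $g$, where $g\geq 2$, and at most $r$ cusps. Then a N\'eron lft-model exists if $p=0$ or $p>\max\{2g+1,r\}$, and it is of finite type for a proper polycurve. For every other $p$, we construct such a polycurve which has no N\'eron lft-model over any extension of the base field.
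\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $O_K$ is an excellent discrete valuation ring with fraction field $K$, uniformizer $\pi$ and residue field $k$, and $p\geq 0$ is the characteristic of $k$. We do not assume that $k$ is perfect.

A smooth variety $X$ over $K$ has many smooth models over $O_K$, and one would like to know whether there is a best one. A smooth separated model $\fX$ of $X$ is called a {\it N\'eron lft-model} if, for every smooth $O_K$-scheme $Z$, every $K$-morphism $Z_K\to X$ extends to an $O_K$-morphism $Z\to\fX$. (It is called a {\it N\'eron model} if it is moreover of finite type.)

N\'eron proved that abelian varieties have N\'eron models, and the theory was extended to more general algebraic groups and their torsors (see \cite{BLR}). These results depend on the group law. For curves it can be dispensed with: Liu and Tong \cite{LT} proved that every proper smooth curve of positive genus has a N\'eron model, and that every smooth affine curve other than the affine line has a N\'eron lft-model. No assumption on $p$ is needed.

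The higher dimensional varieties closest to curves are the hyperbolic polycurves, that is, the varieties $X$ with a factorization
\begin{equation}\label{eq:tower}
X=X_n\to X_{n-1}\to\cdots\to X_1\to X_0=\Spec K
\end{equation}
in which each arrow is a smooth family of hyperbolic curves. Kodaira fibrations are examples, and in characteristic zero the hyperbolic polycurves form an open basis of every smooth geometrically connected variety. Nagamachi and Takamatsu \cite{NT} showed, under an assumption on the residue characteristic, that a proper smooth model of a proper hyperbolic polycurve is its N\'eron model. For polycurves with bad reduction, Mochizuki \cite{Moch} constructed, under suitable conditions, compactifications which are successive fibrations of stable curves. The problem treated in this paper is whether the existence theorem of Liu and Tong remains true for all hyperbolic polycurves.

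We say that $X$ is {\it of type $\leq (g,r)$} if it has a factorization (\ref{eq:tower}) such that, for every $i\geq 2$, the fibers of $X_i\to X_{i-1}$ have genus at most $g$ and at most $r$ cusps. Nothing is required of the curve $X_1$. Our main theorem gives the exact range of $p$ in which the answer is affirmative.

\begin{thm}\label{main}
Let $g\geq 2$ and $r\geq 0$ be integers, and let $p$ be a prime number or $0$. The following are equivalent.
\begin{description}
\item{(A)} For every $K$ of residue characteristic $p$, every hyperbolic polycurve of type $\leq(g,r)$ over $K$ has a N\'eron lft-model.
\item{(B)} For every $K$ of residue characteristic $p$, every hyperbolic polycurve of type $\leq(g,r)$ over $K$ has a N\'eron lft-model over some discretely valued extension of $K$.
\item{(C)} $p=0$ or $p>\max\{2g+1,r\}$.
\end{description}
If (C) holds and the polycurve is proper, then its N\'eron lft-model is of finite type.
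\end{thm}

When (C) fails, we find counterexamples to (B) both in mixed and in equal characteristic. For $0<p\leq 2g+1$ they are projective surfaces which have a product of two proper hyperbolic curves as an \'etale covering. Thus, from dimension two on, a projective variety with ample canonical bundle and without rational curves can fail to have a N\'eron model, even potentially. On the other hand, the obstruction always disappears on a covering.

\begin{thm}\label{virtual}
Let $X$ be a hyperbolic polycurve over $K$, with $p$ arbitrary. Assume that $X$ is proper or that $K$ has characteristic $0$. Then there are a finite separable extension $K'/K$ and a geometrically connected finite \'etale covering $X'\to X\otimes_K K'$ which has a N\'eron lft-model over every discretely valued extension of $K$ containing $K'$. This model is of finite type if $X$ is proper.
\end{thm}

It follows that every smooth geometrically connected variety has N\'eron lft-models Zariski locally if $p=0$, and \'etale locally if $K$ has characteristic $0$ (Corollary \ref{local}).

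Let us describe the proof of (C) $\Rightarrow$ (A). By induction, $X_{n-1}$ has a N\'eron lft-model $\fB$, and we have to extend the curve $X_n\to X_{n-1}$ over $\fB$. N\'eron models of nodal curves over higher dimensional bases, and their behavior under tame base change, have been studied by Poiret \cite{Poi}. There the mapping property concerns schemes which are smooth over the base. We need it for schemes $Z$ which are only smooth over $O_K$, so that $Z\to\fB$ need not be flat. We obtain this stronger property from the fact that the curve degenerates only along the special fiber of $\fB$.

Following Nagamachi \cite{Nag}, we use the inequality $p>2g+1$ to choose a prime $l$ such that the order of $GL_{2g}(\mathbb{F}_l)$ is prime to $p$. After a tame covering of $\fB$, the curve then extends to a stable curve, by the purity theorem of de Jong--Oort \cite{dJO} and Mochizuki \cite{Moch}. The same theorem, applied with one more marked point, extends sections. An explicit sequence of blow-ups turns the stable curve into the required model. Finally we descend by taking fixed points in a Weil restriction, as Edixhoven \cite{Edi} did for abelian varieties.

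For (B) $\Rightarrow$ (C), we twist a constant family of curves by an \'etale covering of degree $p$ whose reduction is inseparable. The resulting polycurve contains two curve branches which cross transversally at a rational point. On a N\'eron model their tangent vectors would be integral. Inseparability forces a certain differential form to be divisible by $\pi$, although its value on these two vectors is a unit.

The paper is arranged as follows. Section 2 recalls the definitions and the extension theorems that we use. Section 3 treats families with stable reduction, and Section 4 carries out the tame descent. The counterexamples are constructed in Section 5. In Section 6 we prove the two theorems above and draw some consequences.

\section{Review of N\'eron models and extension of stable curves}

In this section we fix terminology and state the known results on which the proofs depend.

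\begin{dfn}
\begin{enumerate}
\item A {\it hyperbolic curve of type $(g,r)$} over a scheme $B$ is a $B$-scheme $X=\overline{X}\setminus D$. Here $\overline{f}:\overline{X}\to B$ is proper and smooth with geometrically connected fibers of dimension one and genus $g$, the closed subscheme $D$ is finite \'etale of degree $r$ over $B$, and $2g-2+r>0$.
\item A {\it hyperbolic polycurve} over $K$ is a $K$-scheme with a factorization (\ref{eq:tower}) in which each $X_i$ is a hyperbolic curve over $X_{i-1}$.
\end{enumerate}
\end{dfn}

\begin{dfn}\label{relative}
Let $\fB$ be a smooth $O_K$-scheme, $B=\fB_K$, and $X$ a smooth separated $B$-scheme. A {\it relative N\'eron lft-model} of $X$ over $\fB$ is a smooth separated $\fB$-scheme $\fX$ with $\fX_K=X$ and with the following property: for every smooth $O_K$-scheme $Z$ and every $O_K$-morphism $Z\to\fB$, the map
\[
\Hom_{\fB}(Z,\fX)\to\Hom_B(Z_K,X)
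\]
is bijective.
\end{dfn}

This map is always injective, since $\fX$ is separated over $\fB$ and $Z$ is flat over $O_K$. Hence surjectivity can be checked locally on $Z$.

\begin{lem}\label{formal}
\begin{enumerate}
\item A relative N\'eron lft-model is unique up to a unique isomorphism, and its existence is Zariski local on $\fB$.
\item If $\fB$ is a N\'eron lft-model of $B$, then a relative N\'eron lft-model of $X$ over $\fB$ is a N\'eron lft-model of $X$.
\end{enumerate}
\end{lem}

\begin{proof}
A relative N\'eron lft-model is itself smooth over $O_K$, which gives uniqueness. Its restriction to an open subscheme of $\fB$ is again a relative N\'eron lft-model, so local models glue. For the second assertion, first extend the composite $Z_K\to X\to B$ to $Z\to\fB$, and then apply Definition \ref{relative}.
\end{proof}

\begin{prop}[\cite{LT}]\label{liutong}
Every hyperbolic curve over $K$ has a N\'eron lft-model. It is of finite type if the curve is proper.
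\end{prop}

\begin{prop}[\cite{dJO}, \cite{Moch} Theorem A]\label{purity}
Let $S$ be a regular Noetherian scheme, $\Delta\subset S$ a divisor with normal crossings, and $2g-2+r>0$. Suppose that a proper smooth $r$-pointed curve of genus $g$ over $S\setminus\Delta$ extends to a stable $r$-pointed curve over the local ring at each generic point of $\Delta$. Then it extends to a stable $r$-pointed curve over $S$, and the extension is unique up to a unique isomorphism.
\end{prop}

We will apply this with $S$ smooth over $O_K$ and $\Delta$ its special fiber. We also recall that $\overline{\mathcal{M}}_{g,r+1}\to\overline{\mathcal{M}}_{g,r}$ is the universal stable curve \cite{Knu}.

\begin{lem}\label{extension}
Let $\fB$ be a smooth $O_K$-scheme of finite type, and $X=\overline{X}\setminus D$ a hyperbolic curve of type $(g,r)$ over $B=\fB_K$. Suppose that $D$ is a disjoint union of $r$ sections.
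\begin{enumerate}
\item If $R^1\overline{f}_*\mathbb{F}_l$ is constant for some prime $l\geq 3$ with $l\neq p$, then $(\overline{X},D)$ extends to a stable $r$-pointed curve over $\fB$.
\item Suppose that $(\overline{X},D)$ extends to a stable $r$-pointed curve $\fC$ over $\fB$. Let $Z$ be a $\fB$-scheme which is smooth over $O_K$. Then every $B$-morphism $Z_K\to X$ extends to a $\fB$-morphism $Z\to\fC$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By Proposition \ref{purity}, it suffices to work over the local ring $V$ at a generic point of $\fB_k$. The $l$-torsion of the Jacobian is constant, so the Jacobian has semistable reduction over $V$ by Raynaud's criterion (\cite{SGA7} IX, Proposition 4.7). If $g\geq 2$, then $\overline{X}$ has stable reduction over $V$ by \cite{DM} Theorem 2.4 (see also \cite{dJ} 2.24). If $g=1$, the same holds for $\overline{X}$ with its first marked point. If $g=0$, it holds trivially with the first three marked points. The remaining points can be added one at a time, since the universal stable curve is representable and proper.

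2. We may assume that $Z$ is affine. The given morphism is an additional marked point on $\overline{X}\times_B Z_K$, so it defines a morphism $Z_K\to\mathcal{M}_{g,r+1}$. Since $\fC\to\fB$ is proper, this extends to a morphism to $\overline{\mathcal{M}}_{g,r+1}$ at each generic point of $Z_k$. By Proposition \ref{purity}, it extends over $Z$. We obtain a stable $r$-pointed curve over $Z$ together with a section. By the uniqueness in Proposition \ref{purity}, this curve is $\fC\times_{\fB}Z$.
\end{proof}

\section{N\'eron models for families with stable reduction}

In this section we construct the relative N\'eron lft-model of a curve which extends to a stable curve.

\begin{prop}\label{stable}
Let $\fB$ be a smooth affine $O_K$-scheme, and $\fC$ a stable $r$-pointed curve over $\fB$ which is smooth over $B=\fB_K$. Let $X\subset\fC_K$ be the complement of the marked sections. Then $X$ has a relative N\'eron lft-model $\fX$ over $\fB$. It is an increasing union of open subschemes which are quasi-projective over $\fB$, and it is quasi-projective over $\fB$ if $r=0$.
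\end{prop}

\begin{proof}
Let $\mathcal{I}\subset\mathcal{O}_{\fC}$ be the product of the ideal of the marked sections and the first Fitting ideal of $\Omega^1_{\fC/\fB}$. Let $c$ be a geometric point of $\fC_k$ in the zero locus of $\mathcal{I}$, and let $A$ be the strict henselization of $\fB$ at the image of $c$. The strict henselization of $\fC$ at $c$ is that of one of the following $A$-algebras at the origin of its closed fiber:
\begin{equation}\label{eq:local}
\begin{array}{lll}
A[x], & \mathcal{I}=(x) & \text{(a marked point)},\\[2pt]
A[x,y]/(xy-\pi^m), & \mathcal{I}=(x,y) & \text{(a node)}.
\end{array}
\end{equation}
Indeed, a node has an equation $xy=h$ with $h\in A$, and $h$ is invertible in $A[1/\pi]$ because $\fC$ is smooth over $B$. Since $\pi$ is a prime element of the regular local ring $A$, the element $h$ is a unit times a power of $\pi$.

For $a\geq 1$, put $\mathcal{J}_a=\mathcal{I}+(\pi^a)$. Let $\fC_M$ be the blow-up of $\fC$ along $\mathcal{J}_1\cdots\mathcal{J}_M$. It can be obtained by blowing up these ideals successively, in any order. Let $\fX_M$ be the largest open subscheme of $\fC_M$ which is smooth over $\fB$ and on which $\pi^M$ is a section of $\mathcal{I}\mathcal{O}_{\fC_M}$. Its generic fiber is $X$.

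On $\fX_M$, the ideals generated by $\mathcal{J}_{M+1}$, $\mathcal{I}$ and $\mathcal{J}_M$ coincide, so they are invertible. Therefore $\fC_{M+1}\to\fC_M$ is an isomorphism over $\fX_M$, and $\fX_M$ is an open subscheme of $\fX_{M+1}$. We put
\[
\fX=\bigcup_{M\geq 1}\fX_M .
\]
This scheme is smooth and separated over $\fB$. If $r=0$, then $\mathcal{I}$ contains a power of $\pi$, so the sequences $\fC_M$ and $\fX_M$ are eventually constant.

It remains to check the mapping property. Let $Z$ be an affine $\fB$-scheme which is smooth over $O_K$. By Lemma \ref{extension}, a $B$-morphism $Z_K\to X$ extends to $\sigma:Z\to\fC$. The ideal $\mathcal{I}\mathcal{O}_Z$ is the unit ideal on $Z_K$, so it contains $\pi^M$ for some $M\geq 1$. We claim that $\sigma$ lifts to $\fX_M$.

This is clear outside the zero locus of $\mathcal{I}\mathcal{O}_Z$. Let $z$ be a geometric point of that locus, and use (\ref{eq:local}) at $c=\sigma(z)$. In the regular local ring $\mathcal{O}^{\rm sh}_{Z,z}$, the element $\pi$ is prime, and $\sigma^*x$ divides a power of $\pi$. Hence
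\[
\sigma^*x=w\pi^a
\]
with $w$ a unit and $a\geq 1$. At a node we have $\sigma^*y=w^{-1}\pi^{m-a}$, and we may assume that $2a\leq m$ after exchanging $x$ and $y$. In both cases $\mathcal{I}$ generates the ideal $(\pi^a)$ at $z$, and $a\leq M$. Thus all the $\mathcal{J}_j$ generate invertible ideals on $Z$, and $\sigma$ lifts to $\fC_M$.

Consider the blow-up of the local model (\ref{eq:local}) along $\mathcal{J}_a$. The open subscheme on which both $\pi^a$ and $x$ generate $\mathcal{J}_a$ is
\[
U_a=\Spec A[W,W^{-1}],\qquad x=\pi^aW,
\]
with $y=\pi^{m-a}W^{-1}$ in the case of a node. On $U_a$, the ideal $\mathcal{I}$ generates $(\pi^a)$, so every $\mathcal{J}_j$ generates an invertible ideal and the remaining blow-ups do not change $U_a$. The scheme $U_a$ is smooth over $A$, and $\Spec\mathcal{O}^{\rm sh}_{Z,z}$ maps into it. Since blow-ups commute with flat base change, the image of $z$ in $\fC_M$ lies in $\fX_M$.
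\end{proof}

\section{Tame descent}

We now replace the assumption of stable reduction by a condition on the monodromy of the generic fiber.

\begin{prop}\label{tame}
Let $\fB$ be a smooth $O_K$-scheme, $X=\overline{X}\setminus D$ a hyperbolic curve of type $(g,r)$ over $B=\fB_K$, and $l\geq 3$ a prime different from $p$. Suppose that there are a finite group $H$, whose order is invertible in $O_K$, and an $H$-torsor $P\to B$ over which $D$ is a disjoint union of sections and $R^1\overline{f}_*\mathbb{F}_l$ is constant. Then $X$ has a relative N\'eron lft-model over $\fB$. It is of finite type over $\fB$ if $r=0$.
\end{prop}

\begin{proof}
By Lemma \ref{formal}, we may assume that $\fB$ is affine. Let $e$ be the order of $H$. Put $O_{K'}=O_K[t]/(t^e-\pi)$, which is a discrete valuation ring, and let $K'$ be its fraction field.

Since $e$ is invertible, $P$ is tamely ramified along $\fB_k$, with ramification indices dividing $e$. By Abhyankar's lemma and the purity of the branch locus (\cite{SGA1} X, \S 3), the scheme $B'=P\otimes_K K'$ extends to a finite \'etale covering
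\[
\fB'\to\fB\otimes_{O_K}O_{K'} .
\]
In particular, $\fB'$ is smooth and affine over $O_{K'}$, and finite locally free over $\fB$. The morphism $B'\to B$ is a torsor under the generic fiber of the finite \'etale $O_K$-group scheme $G=\mu_e\times H$.

By Lemma \ref{extension} and Proposition \ref{stable}, applied over $O_{K'}$, the curve $X\times_BB'$ has a relative N\'eron lft-model $\fX'$ over $\fB'$. Every finite subset of $\fX'$ lies in an affine open subscheme. By \cite{BLR} 7.6/4 and 7.6/5, the Weil restriction
\[
\mathfrak{W}=\mathrm{Res}_{\fB'/\fB}\,\fX'
\]
is therefore a smooth separated $\fB$-scheme, of finite type if $r=0$.

Let $Z$ be a $\fB$-scheme which is smooth over $O_K$. Then $Z'=Z\times_{\fB}\fB'$ is \'etale over $Z\otimes_{O_K} O_{K'}$, hence smooth over $O_{K'}$. It follows that
\[
\Hom_{\fB}(Z,\mathfrak{W})=\Hom_{\fB'}(Z',\fX')=\Hom_{B'}(Z'_{K'},X\times_BB')=\Hom_B(Z_K,\mathfrak{W}_K).
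\]
Thus $\mathfrak{W}$ is a relative N\'eron lft-model of $\mathfrak{W}_K$.

The group $G_K$ acts on $\mathfrak{W}_K=\mathrm{Res}_{B'/B}(X\times_BB')$ over $B$, and its fixed point scheme is $X$ by \'etale descent. Since $G\times_{O_K}\mathfrak{W}$ is smooth over $O_K$, this extends uniquely to an action of $G$ on $\mathfrak{W}$ over $\fB$. For an action of a finite group of invertible order on a smooth separated scheme, the fixed point scheme is closed and smooth, and its formation commutes with base change (\cite{Edi} Propositions 3.1 and 3.4). This applies to $G$, which becomes constant after a finite \'etale extension of $O_K$. Hence $\fX=\mathfrak{W}^G$ is a smooth separated $\fB$-scheme with generic fiber $X$, of finite type if $r=0$.

Finally, let $Z$ be as above. A $B$-morphism $Z_K\to X$ extends to $Z\to\mathfrak{W}$. Since $Z_K$ is schematically dense in $Z$, the extension factors through the closed subscheme $\fX$.
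\end{proof}

\section{Hyperbolic polycurves without N\'eron models}

In this section $p$ is a prime number, and $K_0$ is $\mathbb{Q}_p$ or $\mathbb{F}_p((t))$. We put $m=2$ if $p$ is odd and $m=3$ if $p=2$. A bar denotes reduction modulo the maximal ideal of $O_K$.

To treat both characteristics at once, we use a group $\mathbb{G}$ with unit element $\epsilon$, its subtraction $\ominus$, and an isogeny $\phi:\mathbb{G}\to\mathbb{G}$, as follows.
\[
\begin{array}{c|cccc}
 & \mathbb{G} & \epsilon & y\ominus y' & \phi(y)\\ \hline
\mathrm{char}\,K=0 & \mathbb{G}_m & 1 & y/y' & y^p\\
\mathrm{char}\,K=p & \mathbb{G}_a & 0 & y-y' & y^p-hy
\end{array}
\]
Here $h$ is a nonzero element of $\pi O_K$, to be chosen below. In both cases $\overline{\phi}(y)=y^p$, and the kernel $\Gamma$ of $\phi$ over $K$ is \'etale of order $p$.

\begin{lem}\label{data}
Over a finite extension $K$ of $K_0$, and for a suitable $h$, there are a proper hyperbolic curve $\fB$ over $O_K$, a section $b\in\fB(O_K)$, a form $\eta\in H^0(\fB,\Omega^1_{\fB/O_K})$ and a $\Gamma$-torsor $T\to B=\fB_K$ with the following properties.
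\begin{enumerate}
\item There is an \'etale function $s$ on an affine open neighborhood $\fB^0$ of $b$, with zero scheme $b$, such that $\eta/ds$ is a unit on $\fB^0$.
\item Over $\fB^0_K$, the torsor $T$ is given by $\phi(w)=u$. Here $u\in\mathbb{G}(\fB^0)$, and $u=\epsilon+s^m\alpha$ for a unit $\alpha$ on $\fB^0$. In particular, $d\overline{u}\neq 0$.
\item If $p$ is odd, then $B$ has genus $2$, and $\fB$ has an involution $\iota$ which fixes $b$ and sends $s$ to $-s$. It lifts to a $\Gamma$-equivariant automorphism of $T$ which is the identity on the fiber over $b$.
\end{enumerate}
\end{lem}

\begin{proof}
We enlarge $K$ whenever necessary. We first construct a torsor over an elliptic curve $\fE$ over $O_K$.

If $\mathrm{char}\,K=0$, take $\fE$ with ordinary reduction. It has a $p$-torsion line bundle whose reduction is nontrivial. If $(c_{\mu\nu})$ is a cocycle for this bundle, then $c_{\mu\nu}^p=u_\mu/u_\nu$ with local units $u_\mu$. If $\mathrm{char}\,K=p$, take $\fE$ with ordinary generic fiber and supersingular special fiber. If $(c_{\mu\nu})$ generates $H^1(\fE,\mathcal{O}_{\fE})$, then $c_{\mu\nu}^p-hc_{\mu\nu}=u_\mu-u_\nu$ with local functions $u_\mu$, where $0\neq h\in\pi O_K$ is the Hasse invariant. In both cases
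\[
\phi(c_{\mu\nu})=u_\mu\ominus u_\nu .
\]
The forms $d\overline{u}_\mu/\overline{u}_\mu$ in the first case, and $d\overline{u}_\mu$ in the second, glue to a regular form on $\fE_k$. If it were zero, all the $\overline{u}_\mu$ would be $p$-th powers and $(\overline{c}_{\mu\nu})$ would be a coboundary. So this form is nonzero, and therefore vanishes nowhere.

Choose $Q\in\fE(O_K)$ with $2\overline{Q}\neq 0$, and one of the functions $u=u_\mu$ which is defined along $Q$. After translating all the $u_\mu$ by one constant, we have $u(Q)=\epsilon$. The equations $\phi(w_\mu)=u_\mu$ and $w_\mu\ominus w_\nu=c_{\mu\nu}$ define a $\Gamma$-torsor over $\fE_K$.

Let $\xi$ be the first Weierstrass coordinate on $\fE$, and let $\fB$ be the normalization of $\fE$ in the extension $s^m=\xi-\xi(Q)$. The right side has divisor $(Q)+(-Q)-2(0)$, these three sections are disjoint, and $m$ is invertible. Hence $\fB$ is a proper smooth curve with geometrically connected fibers, of genus $2$ if $m=2$ and of genus $4$ if $m=3$. Let $b$ be the section over $Q$, and let $T$ be the pullback of the torsor above.

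Near $\overline{Q}$, both $u-\epsilon$ and $\xi-\xi(Q)$ generate the ideal of $Q$. This gives 2. The canonical system of $\fB_k$ has no base point and its sections lift to $\fB$, which gives $\eta$ as in 1. For 3, let $\iota$ be the involution of $\fB$ over $\fE$.
\end{proof}

The properties in the lemma are preserved by every extension of discrete valuation rings.

\bigskip
We begin with the proper example. Define a function $f(x)$ and an $N$-fold differential $\theta=\vartheta(x)(dx)^N$ on $\mathbb{P}^1$ by the following table.
\[
\begin{array}{c|cc|cc}
 & \multicolumn{2}{c|}{\mathrm{char}\,K=0} & \multicolumn{2}{c}{\mathrm{char}\,K=p}\\
 & f & \theta & f & \theta\\ \hline
p\geq 5 & 1+x^2 & (dx)^p/(1+x^2)^{p-1} & x^2 & dx\\
p=3 & (1+x^2)(1-x^2)^2 & (dx)^3/(1-x^4)^2 & x^2/(1+x) & dx/(1+x)\\
p=2 & 1+x^3+x^6 & (dx)^2/(1+x^3+x^6) & x^3+x^5 & dx
\end{array}
\]
Let $C$ be the proper smooth curve over $K$ with affine equation $\phi(\lambda)=f(x)$. It is a $\Gamma$-covering of $\mathbb{P}^1$. Its genus is $\max\{2,(p-1)/2\}$, and the pullback of $\theta$ to $C$ is regular. Both facts follow from the formula for the different: its exponent is $p-1$ at a branch point in characteristic $0$, and $(j+1)(p-1)$ at a pole of $f$ of order $j$ in characteristic $p$. In all cases
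\begin{equation}\label{eq:f}
f=\epsilon+x^m\beta(x),
\end{equation}
where $\beta$ and $\vartheta$ are units near the zero section of $\mathbb{A}^1_{O_K}$. We enlarge $K$ so that it contains all the $m$-th roots of $\alpha(b)/\beta(0)$, and put
\[
X=(T\times C)/\Gamma
\]
for the diagonal action. Then $X\to B$ is a proper hyperbolic curve, \'etale locally isomorphic to $B\times C$.

Choose an affine open neighborhood $\mathfrak{A}$ of the zero section of $\mathbb{A}^1_{O_K}$ on which $\beta$, $\vartheta$ and $m\beta+x\beta'$ are units and $f$ takes values in $\mathbb{G}$. Let $\fY\subset\fB^0\times\mathfrak{A}\times\mathbb{G}$ be the hypersurface
\begin{equation}\label{eq:Y}
\phi(y)=f(x)\ominus u .
\end{equation}
By means of $y=\lambda\ominus w$, its generic fiber is an open subscheme of $X$. Let $\fU\subset\fY$ be the open subscheme where $x$ is invertible. The derivative $f'=x^{m-1}(m\beta+x\beta')$ is a unit on $\fU$. So $\fU$ is smooth over $O_K$, with \'etale coordinates $s,y$.

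\begin{lem}\label{notruled}
The surface $\fU_k$ is integral. Its function field $L$ is not of the form $L_0(z)$ with $k\subset L_0$ and $z$ transcendental over $L_0$. The same holds after any extension of $k$.
\end{lem}

\begin{proof}
Let $F$ be the function field of $\fB_k$. Since $\overline{f}{}'\neq 0$, the curve $y^p=\overline{f}(x)\ominus\overline{u}$ is geometrically integral over $F$. Hence $\fU_k$ is integral, and $F$ is algebraically closed in $L$.

Suppose that $L=L_0(z)$. The inclusion $F\subset L$ defines a morphism $\mathbb{P}^1_{L_0}\to\fB_k\otimes_k L_0$. It is constant because $\fB_k$ has positive genus, so $F\subset L_0$. By transcendence degrees $L_0/F$ is algebraic, and hence $L=F(z)$. Therefore every discrete valuation ring of $L/F$ is a local ring of $\mathbb{P}^1_F$.

Now consider the local ring $V$ of the curve $y^p=\overline{f}(x)\ominus\overline{u}$ at its point over $x=0$. Since $d\overline{u}\neq 0$, the element $\epsilon\ominus\overline{u}$ is not a $p$-th power in $F$. So $V/(x)$ is a field, and $V$ is a discrete valuation ring. But the curve is not smooth over $F$ at this point, because $\overline{f}{}'(0)=0$. This is a contradiction. No property of $k$ has been used.
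\end{proof}

We will use the following theorem of Abhyankar (\cite{Abh} Proposition 3). Let $A$ be a regular local ring of dimension $d\geq 2$, and $V$ a discrete valuation ring of its fraction field which dominates $A$. If the residue field of $V$ has transcendence degree $d-1$ over that of $A$, then it is a simple transcendental extension of an intermediate field.

\begin{prop}\label{properex}
The surface $X$ has no N\'eron lft-model over any discretely valued extension of $K$.
\end{prop}

\begin{proof}
We write $K$ again for the extension, and suppose that $\fN$ is a N\'eron lft-model of $X$. The product of $\eta^N$ and $\theta$ is regular on $T\times C$ and invariant under $\Gamma$, so it defines a form
\[
\omega\in H^0\bigl(X,(\Omega^2_{X/K})^{\otimes N}\bigr).
\]
On $\fY_K$ we have $\omega=\rho\,(ds\wedge dx)^N$, where $\rho$ is a unit on $\fY$.

\medskip
Step 1. The inclusion $\fU_K\subset X$ extends to $\fU\to\fN$. Let $N_0$ be the connected component of the smooth surface $\fN_k$ which contains the image of $\fU_k$, and let $\fN^0$ be the open subscheme $X\cup N_0$ of $\fN$. We claim that $\pi^{-N}\omega$ is a regular section of $(\Omega^2_{\fN^0/O_K})^{\otimes N}$.

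Let $V$ be the local ring of $\fU$ at the generic point of $\fU_k$, and $A$ the local ring of $\fN$ at the image of that point. The residue fields of $V$ and $A$ have transcendence degrees $2$ and $3-\dim A$ over $k$. By Abhyankar's theorem and Lemma \ref{notruled}, we must have $\dim A=1$. Thus $A=V$, and this is the local ring at the generic point of $N_0$.

Differentiating (\ref{eq:Y}) gives
\[
\phi'(y)\,ds\wedge dy=v f'(x)\,ds\wedge dx ,
\]
where $v=u^{-1}$ in characteristic $0$ and $v=1$ in characteristic $p$. Since $\phi'\equiv 0 \pmod{\pi}$, the form $ds\wedge dx$ is divisible by $\pi$ on $\fU$. So $\pi^{-N}\omega$ is regular at all points of codimension one of the regular scheme $\fN^0$. This proves the claim.

\medskip
Step 2. Let $\tau$ be the coordinate on $\mathbb{G}_m$, and let $Z\subset\fB^0\times\mathbb{G}_m$ be the locally closed subscheme defined by
\[
\tau s\in\mathfrak{A},\qquad \tau^m\beta(\tau s)=\alpha .
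\]
The derivative of $\tau^m\beta(\tau s)$ with respect to $\tau$ is a unit by the choice of $\mathfrak{A}$. Hence $Z$ is \'etale over $\fB^0$, and smooth over $O_K$. By (\ref{eq:f}) and Lemma \ref{data}, we have $f(\tau s)=u$ on $Z$. So the formulas $x=\tau s$, $y=\epsilon$ define a morphism $Z\to\fY$ over $\fB^0$.

Its generic fiber $Z_K\to X$ extends to $j:Z\to\fN$. On the locus where $s$ is invertible, $j$ factors through $\fU\to\fN$, because $\fN$ is separated. This locus is dense in $Z_k$. Hence $j(Z_k)\subset N_0$, and $j$ is a morphism to $\fN^0$.

\medskip
Step 3. Let $\tau_1\neq\tau_2$ be two $m$-th roots of $\alpha(b)/\beta(0)$. Their difference is a unit, since $m$ is invertible. The two sections $(b,\tau_1)$ and $(b,\tau_2)$ of $Z$ have the same image $(b,0,\epsilon)$ in $\fY(O_K)$, and hence the same image $P\in\fN^0(O_K)$. Let $\partial_i\in P^*T_{\fN^0/O_K}$ be the image under $dj$ of the tangent vector $\partial/\partial s$ at $(b,\tau_i)$.

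Computing on the generic fiber, we find $ds(\partial_i)=1$ and $dx(\partial_i)=\tau_i$. Therefore
\[
\omega\bigl((\partial_1\wedge\partial_2)^N\bigr)=\rho(b,0,\epsilon)\,(\tau_2-\tau_1)^N\in O_K^\times .
\]
By Step 1, the left side lies in $\pi^NO_K$. This is a contradiction.
\end{proof}

\bigskip
We turn to the example with $p$ cusps. Assume that $p$ is odd, and keep the data of Lemma \ref{data}. Regard $\mathbb{G}$ as an open subscheme of $\mathbb{P}^1$ with coordinate $\lambda$. Then $\Gamma$ acts on $\mathbb{P}^1_K\setminus\Gamma$ by translation. We put
\[
Y=\bigl(T\times T\times(\mathbb{P}^1_K\setminus\Gamma)\bigr)/\Gamma^2 ,
\]
where $(\gamma_1,\gamma_2)$ acts on the three factors by $\gamma_1$, $\gamma_2$ and $\gamma_1\ominus\gamma_2$. Then $Y\to B\times B$ is a hyperbolic curve of type $(0,p)$, so $Y$ is a hyperbolic polycurve of type $\leq(2,p)$.

\begin{prop}\label{openex}
The threefold $Y$ has no N\'eron lft-model over any discretely valued extension of $K$.
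\end{prop}

\begin{proof}
We write $K$ again for the extension, and suppose that $\fN$ is a N\'eron lft-model of $Y$. By Lemma \ref{extension}, applied to the curve $\fB$ over $\Spec O_K$, the two projections $Y\to B$ extend to morphisms $q_1,q_2:\fN\to\fB$.

Choose $\lambda_0\in\epsilon+\pi O_K$ outside $\Gamma$. The maps $z\mapsto(z,z,\lambda_0)$ and $z\mapsto(z,\iota z,\lambda_0)$ on $T$ descend to two morphisms $B\to Y$. They extend to $j_1,j_2:\fB\to\fN$, and we have
\[
q_1j_1=q_2j_1=q_1j_2=\mathrm{id},\qquad q_2j_2=\iota .
\]
By Lemma \ref{data}, $j_1(b)$ and $j_2(b)$ are the same section $P\in\fN(O_K)$. Let $N_0$ be the component of $\fN_k$ which meets $P$, and $V$ the local ring of $\fN$ at the generic point of $N_0$. Since $N_0$ contains $j_1(\fB_k)$, both $q_1$ and $q_2$ map it onto $\fB_k$. In particular, $u_i=q_i^*u$ lies in $\mathbb{G}(V)$.

The function $\psi=1/(\phi(\lambda)-\epsilon)$ is regular on $Y$, and $\psi(P)\notin O_K$. So $\psi$ is not regular on $Y\cup N_0$, which means that $\psi\notin V$. Hence $\phi(\lambda)\in\epsilon+\pi V$.

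Let $w_1,w_2$ be the coordinates on the two copies of $T$ given by Lemma \ref{data}. Then $y=\lambda\ominus(w_1\ominus w_2)$ is a rational function on $Y$, and
\[
\phi(y)=\phi(\lambda)\ominus(u_1\ominus u_2).
\]
Since $\phi$ is monic, $y\in V$. Reducing modulo $\pi$, we get $\overline{y}^p=\overline{u}_2\ominus\overline{u}_1$, so $d\overline{u}_1\wedge d\overline{u}_2=0$. As $d\overline{u}\neq 0$, the form $\overline{\eta}$ is the product of $d\overline{u}$ and a rational function on $\fB_k$. It follows that the regular form $q_1^*\eta\wedge q_2^*\eta$ on $\fN$ restricts to zero on $N_0$.

On the other hand, let $\partial_i\in P^*T_{\fN/O_K}$ be the image under $dj_i$ of $\partial/\partial s$ at $b$. Since $\iota^*s=-s$, we have
\[
(q_1^*\eta\wedge q_2^*\eta)(\partial_1,\partial_2)=-2\,\bigl((\eta/ds)(b)\bigr)^2\in O_K^\times .
\]
This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

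\begin{proof}[Proof of Theorem \ref{main}]
The implication (A) $\Rightarrow$ (B) is trivial.

Suppose that (C) fails. If $0<p\leq 2g+1$, then $\max\{2,(p-1)/2\}\leq g$, so the surface of Proposition \ref{properex} is of type $\leq(g,r)$. Otherwise $2g+1<p\leq r$. Then $p$ is odd, and the threefold of Proposition \ref{openex} is of type $\leq(g,r)$. In both cases (B) fails. This proves (B) $\Rightarrow$ (C).

Assume (C), and fix a factorization (\ref{eq:tower}) of type $\leq(g,r)$. If $p=0$, put $l=3$. If $p>0$, use Dirichlet's theorem to choose a prime $l\geq 3$ which is a primitive root modulo $p$. Since $p-1>2g$, none of the integers $l^j-1$ with $1\leq j\leq 2g$ is divisible by $p$.

We construct a N\'eron lft-model $\fX_i$ of $X_i$ by induction on $i$. The model $\fX_1$ is given by Proposition \ref{liutong}. Let $i\geq 2$, and let $(g_i,r_i)$ be the type of $X_i\to X_{i-1}$. The orderings of the cusps, together with the bases of the first cohomology modulo $l$ of the compactified fibers, form a torsor over $X_{i-1}$ under the group
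\[
H=\mathfrak{S}_{r_i}\times GL_{2g_i}(\mathbb{F}_l).
\]
Its order is $r_i!\,l^{g_i(2g_i-1)}\prod_{j=1}^{2g_i}(l^j-1)$, which is invertible in $O_K$. By Proposition \ref{tame}, $X_i$ has a relative N\'eron lft-model $\fX_i$ over $\fX_{i-1}$. By Lemma \ref{formal}, this is a N\'eron lft-model of $X_i$. This proves (A). If $X$ is proper, then no stage has cusps, and all the $\fX_i$ are of finite type.
\end{proof}

\begin{rem}\label{smoothtower}
The proof shows that (\ref{eq:tower}) extends to a sequence of {\it smooth} morphisms $\fX_n\to\cdots\to\fX_1$ between the N\'eron lft-models. The implication (C) $\Rightarrow$ (A) holds for $g\leq 1$ as well, with the same proof. We do not claim that the bound is sharp in that case.
\end{rem}

\begin{proof}[Proof of Theorem \ref{virtual}]
Under our assumptions, a connected finite \'etale covering of a hyperbolic polycurve is a hyperbolic polycurve over its field of constants. In the proper case this follows by taking Stein factorizations at each stage. In characteristic $0$ it is \cite{Ho} Proposition 2.3.

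Fix a prime $l\geq 3$ different from $p$. We claim that $X$ has a connected finite \'etale covering $X'$, with field of constants $K'$, which admits a factorization with the following property: at each stage $i\geq 2$, the cusps are sections and the first cohomology modulo $l$ of the compactified fibers is constant.

For $n=1$ there is nothing to prove. For $n\geq 2$, choose a connected finite \'etale covering $Y\to X_{n-1}$ over which $X_n\to X_{n-1}$ has this property. The induction hypothesis, applied to $Y$, gives a covering $Y'\to Y$. Then $X'=X\times_{X_{n-1}}Y'$ is as claimed.

The property is preserved by extension of $K'$. So we can repeat the induction in the preceding proof, applying Proposition \ref{tame} with $H$ the trivial group.
\end{proof}

\begin{cor}\label{local}
Suppose that $K$ has characteristic $0$, and let $V$ be a smooth geometrically connected variety over $K$. Then $V$ has a basis of open subschemes $U$ with the following properties.
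\begin{enumerate}
\item If $p=0$, then $U$ has a N\'eron lft-model.
\item For arbitrary $p$, some connected finite \'etale covering of $U$ has a N\'eron lft-model over its field of constants.
\end{enumerate}
\end{cor}

\begin{proof}
The open subschemes of $V$ which are hyperbolic polycurves form a basis, by \cite{SS} Lemma 6.3. Apply Theorems \ref{main} and \ref{virtual} to them.
\end{proof}

\begin{cor}
Let $X$ be a proper hyperbolic polycurve of type $\leq(g,0)$ over a number field $F$. Then $X$ has a N\'eron model over $O_F[1/(2g+1)!]$.
\end{cor}

\begin{proof}
The factorization of $X$ spreads out to a sequence of proper hyperbolic curves over a dense open subscheme of $\Spec O_F$. By repeated use of Lemma \ref{extension}, the total space is a N\'eron model at each closed point of this subscheme. At the finitely many remaining primes of $O_F[1/(2g+1)!]$, local N\'eron models exist by Theorem \ref{main}. These models glue by \cite{BLR} 1.2/4 and 1.4/1.
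\end{proof}

\begin{thebibliography}{99}
\bibitem[Abh]{Abh} S. Abhyankar, {\it On the valuations centered in a local domain}, Amer. J. Math. 78 (1956), 321--348.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, {\it N\'eron models}, Ergeb. Math. Grenzgeb. (3) 21, Springer-Verlag, Berlin, 1990.
\bibitem[dJ]{dJ} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. Inst. Hautes \'Etudes Sci. 83 (1996), 51--93.
\bibitem[dJO]{dJO} A. J. de Jong and F. Oort, {\it On extending families of curves}, J. Algebraic Geom. 6 (1997), 545--562.
\bibitem[DM]{DM} P. Deligne and D. Mumford, {\it The irreducibility of the space of curves of given genus}, Publ. Math. Inst. Hautes \'Etudes Sci. 36 (1969), 75--109.
\bibitem[Edi]{Edi} B. Edixhoven, {\it N\'eron models and tame ramification}, Compositio Math. 81 (1992), 291--306.
\bibitem[Ho]{Ho} Y. Hoshi, {\it The Grothendieck conjecture for hyperbolic polycurves of lower dimension}, J. Math. Sci. Univ. Tokyo 21 (2014), 153--219.
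\bibitem[Knu]{Knu} F. Knudsen, {\it The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.
\bibitem[LT]{LT} Q. Liu and J. Tong, {\it N\'eron models of algebraic curves}, Trans. Amer. Math. Soc. 368 (2016), 7019--7043.
\bibitem[Moch]{Moch} S. Mochizuki, {\it Extending families of curves over log regular schemes}, J. Reine Angew. Math. 511 (1999), 43--71.
\bibitem[Nag]{Nag} I. Nagamachi, {\it On a good reduction criterion for proper polycurves with sections}, arXiv preprint, 2016.
\bibitem[NT]{NT} I. Nagamachi and T. Takamatsu, {\it The Shafarevich conjecture and some extension theorems for proper hyperbolic polycurves}, Math. Res. Lett. 29 (2022).
\bibitem[Poi]{Poi} T. Poiret, {\it N\'eron models in high dimension: nodal curves, Jacobians and tame base change}, thesis, Leiden and Bordeaux, 2020.
\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer-Verlag, 1971.
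\bibitem[SGA7]{SGA7} A. Grothendieck, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Lecture Notes in Math. 288, Springer-Verlag, 1972.
\bibitem[SS]{SS} A. Schmidt and J. Stix, {\it Anabelian geometry with \'etale homotopy types}, Ann. of Math. (2) 184 (2016), 817--868.
\end{thebibliography}

\end{document}
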